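\documentclass[11pt]{article}
\usepackage{latexsym}

\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\PP{{\bf P}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\newcommand{\head}[1]{\vspace{3mm}\noindent{\bf #1:}\ }
\newcommand{\qed}{\hfill$\Box$\vspace{2mm}}

\begin{document}

\begin{center}
{\LARGE A Lower Bound Theorem for Orbifold Cohomology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

The orbifold cohomology of Chen and Ruan \cite{CR} is meant to play the
role of the cohomology of a crepant resolution. When a projective
Gorenstein orbifold has such a resolution, the two have the same Hodge
numbers \cite{Y}. From dimension four on, however, a crepant resolution
often does not exist, and one would like to know how far orbifold
cohomology still behaves like the cohomology of a K\"ahler manifold.
Poincar\'e duality and the Hodge decomposition were established in
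\cite{CR}. The third basic property, the hard Lefschetz theorem, is false.
Even its numerical consequence, that the even Betti numbers increase up to
the middle degree, is false \cite{MP}.

In this article we determine exactly which of these inequalities survive.
The main result is that every closed K\"ahler $SL$-orbifold of dimension
$n$, with arbitrary local groups, satisfies
$$
h^{1,1}_{orb}\leq h^{k,k}_{orb},\qquad b^2_{orb}\leq b^{2k}_{orb},
\qquad 1\leq k\leq n-1.
$$
There is a version for rationally graded orbifold cohomology, and a
stronger one for isolated singularities. Conversely, for every $n$ and all
$2\leq i<j\leq n/2$ we construct a projective $SL$-orbifold with
$b^{2i}_{orb}>b^{2j}_{orb}$. (The precise statements are Theorems 4.1.1
and 4.1.3.) Behind the global result is a theorem on finite groups
$G\subset SL(n,\C)$: among the conjugacy classes without eigenvalue $1$,
each age $k=1,\cdots,n-1$ occurs at least as often as age $1$. Its proof
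replaces the K\"ahler class by the orbifold cup product of twisted classes.

The earlier work falls into two groups. On the negative side, Fernandez
\cite{F} showed that a K\"ahler class satisfies hard Lefschetz on orbifold
cohomology only if each sector has the same age as its inverse.
Musta\c{t}\u{a} and Payne \cite{MP}, \cite{P} found toric examples with
non-unimodal Betti numbers in all dimensions $n\geq 6$. For the stringy
Hodge numbers of more general singular varieties the Lefschetz
inequalities hold in dimension three \cite{Sch}, but in higher dimension
these numbers can even be negative \cite{SU}. On the positive side, the
toric case belongs to Ehrhart theory. For reflexive polytopes our main
inequality is Hibi's lower bound theorem \cite{H}, and for abelian $G$ the
local statement is contained in the work of Katz and Stapledon \cite{KS}.
Inequalities of the shape we obtain for isolated singularities were found
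for certain classes of polytopes by Stanley \cite{Sta} and by Hofscheier,
Katth\"an and Nill \cite{HKN}. The idea of applying the Kemperman--Scherk
addition theorem \cite{K}, \cite{Sc} to ages is due to Stapledon
\cite{St}, who used it for abelian groups. These arguments count lattice
points or group elements. For a general orbifold one has to count
conjugacy classes, and these only up to monodromy. We therefore use a
linear form of the addition theorem, which is closely related to the
linear Kneser theorems of \cite{BL}, \cite{MZ}, and for which we give a
short direct proof.

This article does not settle the principal problems raised in \cite{CR},
namely the comparison of quantum cohomology under crepant resolutions and
birational transformations. It answers a narrower question, which concerns
orbifolds for which no resolution is available for comparison. The
corresponding question for odd Betti numbers is left open (see section 6).

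\section{Recollections on Orbifold Cohomology}

We fix notation and collect the facts from \cite{CR} that will be used.
All dimensions are complex.

Let $W$ be a complex representation of a finite group $G$. If $g\in G$ has
eigenvalues $e^{2\pi i x_1},\cdots,e^{2\pi i x_c}$ with $0\leq x_j<1$, its
{\it age}, or degree shifting number, is $\iota(g)=\sum_j x_j$. Clearly
$$
\iota(g)+\iota(g^{-1})=\dim W-\dim W^g. \leqno(2.1)
$$
By the index formula (\cite{CR}, Proposition 4.2.2 and the proof of
Theorem 4.1.5), the obstruction bundle of the triple $(g,h,(gh)^{-1})$ has
rank
$$
\iota(g)+\iota(h)+\iota((gh)^{-1})-\dim W+\dim (W^g\cap W^h).
$$
A rank is nonnegative, so (2.1) gives
$$
\iota(g)+\iota(h)-\iota(gh)\ \geq\ \dim W^{gh}-\dim(W^g\cap W^h)\ \geq\ 0.
\leqno(2.2)
$$

Let $X$ be a closed, connected, almost complex orbifold of dimension $n$,
not necessarily reduced. For $p\in X$, write $G_p$ for the local group and
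$T_p$ for the tangent representation. We take the chart $V_p$ to be a ball
in $T_p$, with the linear action of $G_p$. If $y\in V_p$ lies over $q$, an
injection of charts determines a monomorphism
$$
\lambda: G_q\rightarrow G_p .
$$
Its image is the stabilizer of $y$, and $T_q\cong\lambda^*T_p$ as complex
representations. We call any such $\lambda$ a {\it transition
monomorphism}. The case $y=0$ includes the inner automorphisms of $G_p$.

The sectors of $X$ are indexed by the set $T$ of classes of pairs $(p,g)$,
$g\in G_p$, under the equivalence relation generated by
$(q,g)\sim(p,\lambda(g))$. The sector $X_{(g)}$ is a closed connected
orbifold of dimension $d_{(g)}=\dim T_p^g$, and $\iota_{(g)}$ denotes the
age of $g$ on $T_p$. Note that $\iota_{(g)}=0$ if and only if $d_{(g)}=n$.
We put
$$
T^+=\{(g)\in T\ |\ \iota_{(g)}>0\}.
$$
One calls $X$ an {\it $SL$-orbifold} if all $\iota_{(g)}$ are integers.
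The orbifold Betti numbers and, for K\"ahler $X$, the orbifold Hodge
numbers are
$$
b^k_{orb}(X)=\sum_{(g)\in T}b^{k-2\iota_{(g)}}(X_{(g)}),\qquad
h^{p,q}_{orb}(X)=\sum_{(g)\in T}h^{p-\iota_{(g)},q-\iota_{(g)}}(X_{(g)}).
\leqno(2.3)
$$
Here $k,p,q$ are rational numbers, and a term with a nonintegral
superscript is zero. Duality gives $b^k_{orb}=b^{2n-k}_{orb}$ and
$h^{p,q}_{orb}=h^{n-p,n-q}_{orb}$.

If $X$ is K\"ahler, so is each sector. The {\it ordinary} cohomology of a
closed K\"ahler orbifold satisfies the Hodge decomposition and the hard
Lefschetz theorem \cite{Ba}, \cite{WZ}. In dimension $d$, the sequences
$(h^{j,j})_{0\leq j\leq d}$ and $(b^{2j})_{0\leq j\leq d}$ are therefore
positive, symmetric and unimodal.

\section{Ages of Conjugacy Classes}

This section contains the local theory. Throughout, $G$ is a finite group
and $\Gamma$ is a group of automorphisms of $G$ which contains the inner
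ones. For a $\Gamma$-stable subset $A\subset G$, we write $k_\Gamma(A)$
for the number of $\Gamma$-orbits in $A$.

\subsection{An addition theorem}

If $U,V$ are subspaces of an algebra, $UV$ denotes the linear span of the
products $uv$.

\head{Lemma 3.1.1}{\it Let $\A=\C^r$ with componentwise multiplication,
and let $\tau(x)=\sum_i c_ix_i$, where $c_i>0$ and $\sum_i c_i=1$. Suppose
that $U,V\subset\A$ are subspaces containing $1$, and that
$$
\tau(uv)=\tau(u)\tau(v)\qquad\mbox{for all } u\in U,\ v\in V.
\leqno(3.1.1)
$$
Then $\dim UV\geq\dim U+\dim V-1$.}

\head{Proof} Let $U_1$, $V_1$, $(UV)_1$ be the affine hyperplanes defined
by $\tau=1$ in $U$, $V$, $UV$. By (3.1.1), multiplication is a morphism of
affine spaces
$$
\mu: U_1\times V_1\rightarrow (UV)_1 .
$$
The fiber $F=\mu^{-1}(1)$ contains $(1,1)$. By the theorem on the
dimension of fibers, each component of $F$ has dimension at least
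$$
(\dim U-1)+(\dim V-1)-(\dim UV-1).
$$
So it suffices to show that $F$ is finite.

If not, $F$ contains an irreducible affine curve. Some coordinate function
has a pole at a point of the smooth projective model of this curve. In a
local parameter $s$ at that point we obtain a meromorphic germ
$(u(s),v(s))\in F$, with
$$
v_i(s)=u_i(s)^{-1},\qquad u_i(s)=\gamma_is^{m_i}(1+O(s)),\qquad
\gamma_i\neq 0,
$$
where the integers $m_i$ are not all zero. Fix $\theta>0$ and apply
(3.1.1) to $u(\theta s)\in U_1$ and $v(s)\in V_1$. This gives
$$
\sum_i c_i\,\frac{u_i(\theta s)}{u_i(s)}=1 .
$$
Letting $s\rightarrow 0$, we find $\sum_ic_i\theta^{m_i}=1$ for every
$\theta>0$. As the $c_i$ are positive, all $m_i$ vanish. This is a
contradiction. \qed

The next statement is the Kemperman--Scherk theorem with orbits counted in
place of elements.

\head{Proposition 3.1.2}{\it Let $A,B\subset G$ be $\Gamma$-stable subsets
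with $A\cap B^{-1}=\{1\}$. Let $U,V\subset\C[G]$ be spanned by the sums
over the $\Gamma$-orbits in $A$ and in $B$ respectively. Then
$$
k_\Gamma(AB)\ \geq\ \dim UV\ \geq\ k_\Gamma(A)+k_\Gamma(B)-1 .
\leqno(3.1.2)
$$}

\head{Proof} The invariant algebra $\A=\C[G]^\Gamma$ is a unital
subalgebra of the center of $\C[G]$. The center is a product of copies of
$\C$, whose primitive idempotents $e_\chi$ are indexed by the irreducible
characters. Hence $\A\cong\C^r$, and each primitive idempotent of $\A$ is
a sum of some of the $e_\chi$.

Let $\tau(x)$ be the coefficient of the identity element in $x\in\A$.
Since $\tau(e_\chi)=\chi(1)^2/|G|>0$ and $\tau(1)=1$, the functional
$\tau$ has the form required in Lemma 3.1.1. The only way to write $1=gh$
with $g\in A$, $h\in B$ is $g=h=1$, so (3.1.1) holds. The lemma gives the
second inequality. The first holds because $UV$ consists of
$\Gamma$-invariant elements supported on $AB$. \qed

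\subsection{The local inequalities}

Now let $W$ be a representation of $G$ of dimension $c$ whose character is
$\Gamma$-invariant. Besides the age, we use the function
$$
\iota^*(g)=\iota(g)+\dim W^g=c-\iota(g^{-1}).
$$
Thus $2\iota^*(g)$ is the degree in which the sector of $g$ contributes to
the compactly supported orbifold cohomology of $W/G$. Applying (2.2) to
$g^{-1}=h\cdot(gh)^{-1}$, we get
$$
\iota^*(gh)\leq\iota^*(g)+\iota(h). \leqno(3.2.1)
$$

\head{Theorem 3.2.1}{\it For real numbers $a>0$, $b\geq 0$ with $a+b<c$,
$$
k_\Gamma\{g\ |\ \iota^*(g)\leq a\}\ \leq\
k_\Gamma\{g\ |\ \iota(g)>b,\ \iota^*(g)\leq a+b\}. \leqno(3.2.2)
$$}

\head{Proof} Put
$$
A'=\{g\ |\ \iota^*(g)\leq a\},\qquad A=A'\cup\{1\},\qquad
B=\{h\ |\ \iota(h)\leq b\}.
$$
These sets are $\Gamma$-stable. We have $1\in B$, and $1\notin A'$ because
$\iota^*(1)=c$. By (3.2.1), every element of $A'B$ satisfies
$\iota^*\leq a+b<c$. In particular $1\notin A'B$, that is,
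$A\cap B^{-1}=\{1\}$. Since $AB=B\cup A'B$, Proposition 3.1.2 gives
$$
k_\Gamma(A'B\setminus B)=k_\Gamma(AB)-k_\Gamma(B)\geq k_\Gamma(A').
$$
The set $A'B\setminus B$ is contained in the set on the right of (3.2.2).
\qed

Let $G^\circ=\{g\in G\ |\ W^g=0\}$. For an interval $I$, let $\ell(I)$ be
the number of $\Gamma$-orbits in $G^\circ$ whose age lies in $I$.

\head{Corollary 3.2.2}{\it Let $a>0$, $b\geq 0$ and $a+b<c$. Suppose that
$a\leq 1$, or that $G^\circ=G\setminus\{1\}$. Then
$$
\ell((0,a])\leq\ell((b,a+b]). \leqno(3.2.3)
$$}

\head{Proof} On $G^\circ$ we have $\iota^*=\iota$, so $\ell((0,a])$ is at
most the left side of (3.2.2). An element $g$ of the set on the right of
(3.2.2) satisfies $g\neq 1$ and $\dim W^g=\iota^*(g)-\iota(g)<a$. Under
either hypothesis it lies in $G^\circ$, and its age lies in $(b,a+b]$.
\qed

Take $G\subset SL(n,\C)$, let $\Gamma$ consist of the inner automorphisms,
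and put $a=1$, $b=k-1$. Then (3.2.3) is the statement about finite groups
made in the introduction. The classes of age $1$ in $G^\circ$ correspond
to the crepant divisors over the origin of $\C^n/G$ \cite{IR}. The same
argument gives information on the cup product.

\head{Corollary 3.2.3}{\it Let $G\subset SL(n,\C)$ be finite, and let
$J\subset H^2_{orb}(\C^n/G,\C)$ be spanned by the conjugacy classes of age
$1$ without eigenvalue $1$. For $0\leq k\leq n-2$, the orbifold cup
products of elements of $J$ with elements of $H^{2k}_{orb}(\C^n/G,\C)$
span a space of dimension at least $\dim J$.}

\head{Proof} Let $F_k$ be the span of the class sums of age at most $k$.
By (2.2), this is a multiplicative filtration of the center of $\C[G]$,
and $\iota(gh)=\iota(g)+\iota(h)$ implies $W^{gh}=W^g\cap W^h$. The
product formula of \cite{CR}, Example 5.5, therefore identifies the
orbifold cohomology ring with the associated graded ring. In the proof of
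Theorem 3.2.1 take $a=1$, $b=k$. The subspaces attached to $A$ and $B$ are
$U=\C\oplus J$ and $V=F_k$. The span in question is $UV/F_k$, and (3.1.2)
gives the bound. \qed

\section{Lower Bound Theorem for K\"ahler Orbifolds}

\subsection{Statement of the results}

We state the global results here. Theorem 4.1.1 and its corollary are
proved in the next two subsections, and the counterexamples needed for
Theorem 4.1.3 are constructed in section 5.

\head{Theorem 4.1.1}{\it Let $X$ be a closed, connected K\"ahler orbifold
of dimension $n$, and let $a>0$, $b\geq 0$ be real numbers with $a+b<n$.
The inequality
$$
\sum_{0<p\leq a}h^{p,p}_{orb}(X)\ \leq\ \sum_{b<p\leq a+b}h^{p,p}_{orb}(X)
\leqno(4.1.1)
$$
holds in each of the following cases:
\begin{enumerate}
\item $a=1$.
\item $a<1$ and $b$ is an integer.
\item Only finitely many points of $X$ have a nontrivial local group.
\end{enumerate}}

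\head{Corollary 4.1.2}{\it If $X$ is a closed, connected K\"ahler
$SL$-orbifold of dimension $n$, then
$h^{1,1}_{orb}(X)\leq h^{k,k}_{orb}(X)$ and
$b^2_{orb}(X)\leq b^{2k}_{orb}(X)$ for $1\leq k\leq n-1$.}

\vspace{3mm}

By duality, any comparison of two even Betti numbers reduces to one in
degrees at most $n$. The following list is therefore complete.

\head{Theorem 4.1.3}{\it Let $i\neq j$ be integers with
$0\leq i,j\leq n/2$. The following are equivalent:
\begin{enumerate}
\item $b^{2i}_{orb}(X)\leq b^{2j}_{orb}(X)$ for every projective
$SL$-orbifold $X$ of dimension $n$.
\item $h^{i,i}_{orb}(X)\leq h^{j,j}_{orb}(X)$ for every projective
$SL$-orbifold $X$ of dimension $n$.
\item $i<j$ and $i\leq 1$.
\end{enumerate}
In particular, the even orbifold Betti numbers of all projective
$SL$-orbifolds of dimension $n$ are unimodal if and only if $n\leq 5$.}

\subsection{Blocks of twisted sectors}

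A sector may pass through many points with different local groups, so the
local inequalities cannot simply be added over the points of $X$. We first
partition the sectors according to the stratum that they sweep out.

\head{Lemma 4.2.1}{\it Let $X$ be a closed, connected, almost complex
orbifold of dimension $n$. The set $T^+$ is a disjoint union of blocks
with the following property. For each block there are a finite group $P$,
a representation $W$ of $P$ of dimension $c\geq 1$, and a group $\Gamma$
of automorphisms of $P$ which contains the inner ones and preserves the
character of $W$, such that the block is in bijection with
$$
P^\circ/\Gamma,\qquad P^\circ=\{g\in P\ |\ W^g=0\}.
$$
The sector corresponding to $g\in P^\circ$ has dimension $n-c$, and its
degree shifting number is the age of $g$ on $W$.}

\head{Proof} For $g\in G_p$ acting nontrivially on $T_p$, let
$$
P(p,g)=\{h\in G_p\ |\ h \mbox{ fixes } T_p^g \mbox{ pointwise}\}.
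$$
If $P=P(p,g)$, then $T_p^P=T_p^g$. Put $W=T_p/T_p^P$. An element
$h\in G_p$ satisfies $P(p,h)=P$ exactly when $h\in P$ and $T_p^h=T_p^P$,
that is, when $h\in P^\circ$.

Let $\lambda:G_q\rightarrow G_p$ be a transition monomorphism whose image
is the stabilizer of $y\in V_p$. We claim that
$$
\lambda(P(q,g))=P(p,\lambda(g)). \leqno(4.2.1)
$$
Since $T_q\cong\lambda^*T_p$, the left side is the intersection of the
right side with the image of $\lambda$. But $y\in T_p^{\lambda(g)}$, so
every element of the right side fixes $y$ and lies in that image. This
proves the claim.

Define a groupoid $\G$ as follows. Its objects are the pairs $(p,P)$ with
$P$ of the form $P(p,g)$. Its arrows are the group isomorphisms obtained
by composing the restrictions $\lambda|_P:(q,P)\rightarrow(p,\lambda(P))$
and their inverses. The arrows preserve the character of the tangent
representation. Hence they preserve the character of $W$, the subset
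$P^\circ$ and the ages. By (4.2.1), two pairs $(q,h)$ and $(p,g)$ define
the same sector if and only if some arrow from $(q,P(q,h))$ to
$(p,P(p,g))$ carries $h$ to $g$.

Thus each element of $T^+$ determines a connected component of $\G$, and
we take the fibers of this map as the blocks. In a given component choose
an object $(p,P)$, and let $\Gamma$ be its automorphism group in $\G$. It
contains the conjugations by elements of $P$. Every sector of the block is
represented by some $(p,g)$ with $g\in P^\circ$, and two such pairs
represent the same sector if and only if they lie in the same
$\Gamma$-orbit. Finally $\dim T_p^g=n-\dim W$, and $g$ has the same age on
$T_p$ as on $W$. \qed

\subsection{Proof of the lower bound}

The main step does not need a K\"ahler structure.

\head{Proposition 4.3.1}{\it Let $X$ be a closed, connected, almost
complex orbifold of dimension $n$. Let $a>0$, $b\geq 0$, $a+b<n$, and
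assume one of the three conditions of Theorem 4.1.1. Then the number of
$(g)\in T^+$ with $\iota_{(g)}\leq a$ is at most the number of pairs
$((g),j)$, where $(g)\in T^+$ and $j$ is an integer, such that
$$
0\leq j\leq d_{(g)},\qquad b<\iota_{(g)}+j\leq a+b. \leqno(4.3.1)
$$}

\head{Proof} We prove the inequality for each block. Let $P,W,\Gamma,c$ be
as in Lemma 4.2.1, and let $d=n-c$ be the common dimension of the sectors
in the block. The number to be bounded is $\ell((0,a])$.

Suppose first that $b\geq d$. This is automatic in case 3, where $d=0$ and
$P^\circ=P\setminus\{1\}$. Since $a+(b-d)<c$, Corollary 3.2.2 applies in
all three cases and gives
$$
\ell((0,a])\leq\ell((b-d,\,a+b-d]).
$$
Each sector counted on the right satisfies (4.3.1) with $j=d$.

Suppose now that $b<d$. We show that each sector with
$0<\iota_{(g)}\leq a$ itself satisfies (4.3.1) for some $j$. In case 2,
take $j=b$. In case 1, take $j=\lfloor b+1-\iota_{(g)}\rfloor$. Then
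$b<\iota_{(g)}+j\leq b+1$ and $0\leq j<b+1<d+1$, as required. \qed

\head{Proof of Theorem 4.1.1} We split both sides of (4.1.1) according to
(2.3).

Consider the sectors in $T^+$. Only their $H^0$ can contribute to the left
side, because $a\leq 1$ in cases 1 and 2, and because these sectors are
points in case 3. Their total contribution to the left side is therefore
the number of $(g)\in T^+$ with $\iota_{(g)}\leq a$. On the other hand,
$h^{j,j}(X_{(g)})\geq 1$ for $0\leq j\leq d_{(g)}$. So each pair
satisfying (4.3.1) contributes at least $1$ to the right side. By
Proposition 4.3.1, the inequality holds for the sum over $T^+$.

Each remaining sector has $\iota_{(g)}=0$ and dimension $n$. Put
$h_j=h^{j,j}(X_{(g)})$, $m=\lfloor a\rfloor$ and
$$
S_k=h_{k+1}+\cdots+h_{k+m},\qquad 0\leq k\leq n-1-m.
$$
This sector contributes $S_0$ to the left side, and at least
$S_{\lfloor b\rfloor}$ to the right side. Since $(h_j)$ is symmetric and
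unimodal, we have $S_k=S_{n-1-m-k}$, and
$S_{k+1}-S_k=h_{k+m+1}-h_{k+1}\geq 0$ whenever $2k+m+2\leq n$. Hence
$S_k\geq S_0$ for all $k$. \qed

\head{Proof of Corollary 4.1.2} The first inequality is (4.1.1) with
$a=1$, $b=k-1$. For the second, the sectors in $T^+$ contribute to
$b^2_{orb}$ exactly the number of those with $\iota_{(g)}=1$. By
Proposition 4.3.1 they contribute at least as much to $b^{2k}_{orb}$. The
other sectors satisfy $b^2\leq b^{2k}$ by the hard Lefschetz theorem. \qed

\head{Remark 4.3.2}{\it For the sectors in $T^+$ we used only that the
powers of the K\"ahler class are nonzero. So on a closed symplectic
$SL$-orbifold, the contribution of these sectors to $b^{2k}_{orb}$ is
still at least their contribution to $b^2_{orb}$, for $1\leq k\leq n-1$.}

\section{Examples}

We write $\frac{1}{r}(w_1,\cdots,w_n)$ for the diagonal matrix with
entries $e^{2\pi iw_j/r}$, and also for the quotient singularity that it
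defines.

\head{Example 5.1-Powers do not suffice} One might try to prove Corollary
3.2.2 by assigning to each class of age $1$ a suitable power of it. Let
$G\subset SL(4,\C)$ be generated by $-1$ and the diagonal matrices of
order $3$ and determinant $1$. The elements of age $1$ in $G^\circ$ are
$\frac{1}{6}(3,1,1,1)$ and its three permutations. For each of them, the
only power of age $2$ in $G^\circ$ is $-1$. The further elements required
by the corollary, such as $\frac{1}{3}(2,2,1,1)$, arise as products of
different elements of age $1$.

\head{Example 5.2-Fractional shifts} Let $X$ be the product of $\PP^1$
with an orbifold sphere that has three points of order $2$. Then
$h^{1/2,1/2}_{orb}=3$ and $h^{1,1}_{orb}=2$, so (4.1.1) fails for
$a=b=\frac{1}{2}$. Thus $b$ has to be an integer in case 2 of Theorem
4.1.1.

\head{Example 5.3-A gap in the middle degree} Let $n\geq 6$ be even and
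$r=n-3$. Consider the $n$-dimensional weighted projective space
$\PP(1,\cdots,1,r-2,r)$. It is smooth away from two points, of types
$$
\frac{1}{r}(1,\cdots,1,-2)\qquad\mbox{and}\qquad
\frac{1}{r-2}(1,\cdots,1,2).
$$
For $n=6$ the second point is smooth, and the first is the singularity
used in \cite{MP}. For $n\geq 8$ we resolve the second point torically.
The star subdivision of its cone at $\frac{1}{r-2}(1,\cdots,1,2)$ leaves a
single singular cone, of type $\frac{1}{2}(1,\cdots,1)$, and one more star
subdivision makes this cone smooth. Each subdivision takes place in the
interior of a maximal simplicial cone, so it adds $1$ to each of
$b^2,b^4,\cdots,b^{2n-2}$.

In either case we obtain a projective toric orbifold $X$ with
$b^2=b^4=\cdots=b^{2n-2}$ and exactly one singular point. Since $n-1=r+2$,
the ages at this point are
$$
\frac{(r+2)t}{r}+\left\{-\frac{2t}{r}\right\}
=t+\left\lceil\frac{2t}{r}\right\rceil,\qquad 1\leq t\leq r-1,
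$$
where braces denote the fractional part. These are the integers from $2$
to $n-2$ other than $n/2$, each occurring once. So $X$ is an
$SL$-orbifold, all of whose classes have type $(k,k)$, and
$$
b^{2i}_{orb}(X)=b^{n}_{orb}(X)+1,\qquad 2\leq i<n/2. \leqno(5.1)
$$

\head{Example 5.4-Hypersurfaces with many singular points} Fix integers
$N\geq 6$, $e\geq 0$, $r\geq 2$, and put $n=N+2e+1$. Let $C$ be the Fermat
curve $x^r+y^r=z^r$. Let an $r$-th root of unity $\zeta$ act on $C$ by
$z\mapsto\zeta^{-N}z$, and on $\C^{n-1}$ with $N+e$ weights equal to $1$
and $e$ weights equal to $-1$. Let $Y^0$ be the quotient of
$C\times\C^{n-1}$.

Take $\zeta=e^{2\pi it/r}$ with $0<t<r$. If $r$ divides $Nt$, the fixed
locus of $\zeta$ is the curve $C\times 0$. Otherwise it consists of the
$r$ points of $C\times 0$ with $z=0$, each of which is fixed by the whole
group. In both cases the age is
$$
\frac{Nt}{r}+e+\left\{-\frac{Nt}{r}\right\}
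=\left\lceil\frac{Nt}{r}\right\rceil+e .
$$
So $Y^0$ is a quasi-projective $SL$-orbifold with compact singular locus.
Choose a projective closure and resolve the singularities which lie
outside $Y^0$. We get a projective $SL$-orbifold $Y$ with the same twisted
sectors as $Y^0$.

Let $H$ be a very ample line bundle on the underlying variety of $Y$, and
let $X_m\subset Y\times\PP^1$ be a general member of
$|pr_1^*H\otimes pr_2^*{\cal O}(m)|$. By Bertini's theorem, the preimage
of $X_m$ in each chart is smooth. Its local equation is invariant, so the
local groups act trivially on its normal line. Hence $X_m$ is a projective
$SL$-orbifold of dimension $n$, and the ages are unchanged. Each point
sector of $Y$ gives $m$ point sectors of $X_m$. Each curve sector of $Y$
gives a single curve sector of $X_m$, because an ample divisor on an
irreducible surface is connected.

The complement of $X_m$ in $Y\times\PP^1$ is an affine rational homology
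manifold. So the weak Lefschetz theorem holds, and
$H^k(X_m,\Q)\cong H^k(Y\times\PP^1,\Q)$ for $k<n$. It follows that, for
$k<n/2$ and $m\rightarrow\infty$,
$$
b^{2k}_{orb}(X_m)=mr\nu_k+O(1),\qquad h^{k,k}_{orb}(X_m)=mr\nu_k+O(1),
\leqno(5.2)
$$
where $\nu_k$ is the number of integers $t$ with
$$
0<t<r,\qquad k-e-1<\frac{Nt}{r}<k-e. \leqno(5.3)
$$

For instance, if $N=9$, $e=0$, $r=6$, then $\nu_2=1$ and $\nu_3=\nu_4=0$.
For large $m$ we obtain
$$
h^{1,1}_{orb}+h^{2,2}_{orb}>h^{3,3}_{orb}+h^{4,4}_{orb}.
$$
Thus (4.1.1) can fail for $a=b=2$ when the singularities are not isolated,
even if all local groups are cyclic. By contrast, the corresponding
inequality holds for all reflexive polytopes of dimension at least $7$
\cite{St}.

\vspace{3mm}

To choose $r$ in general we need an elementary fact.

\head{Lemma 5.5}{\it Let $N\geq 6$ and $3\leq k\leq N/2$ be integers.
There is an integer $r$ with $N/2<r<N$ such that no integer $t$ satisfies
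$k-1<Nt/r<k$.}

\head{Proof} Let $Q$ be the largest integer smaller than $N/2$. Then
$Q\geq 2$, $2(Q+1)\geq N$ and $3Q\geq N$. We claim that the closed
interval $I=[\frac{k-1}{N},\frac{k}{N}]$ contains a fraction with
denominator at most $Q$.

Suppose not. Since $\frac{1}{Q}\leq\frac{k}{N}\leq\frac{1}{2}$, the
interval $I$ lies strictly between two consecutive Farey fractions
$\frac{p}{q}<\frac{p'}{q'}$ of order $Q$, both in
$[\frac{1}{Q},\frac{1}{2}]$. We have $p'q-pq'=1$ and $q+q'\geq Q+1$. The
denominators are coprime and at least $2$, so $qq'>q+q'$. Adding the
length of $I$ to the lengths of the gaps on its two sides gives
$$
\frac{1}{qq'}\geq\frac{1}{qN}+\frac{1}{N}+\frac{1}{q'N}.
$$
Hence $N\geq qq'+q+q'>2(q+q')\geq N$, which is absurd.

So there is a fraction $w/u\in I$ with $0<u<N/2$. Put $r=N-u$. Then
$$
\frac{(k-1)r}{N}=k-1-\frac{(k-1)u}{N}\geq k-1-w,\qquad
\frac{kr}{N}=k-\frac{ku}{N}\leq k-w,
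$$
and no integer lies strictly between these two numbers. \qed

\head{Proof of Theorem 4.1.3} Assume condition 3. If $i=1$, conditions 1
and 2 follow from Corollary 4.1.2. If $i=0$, they hold because each sector
of age $0$ has $h^{j,j}\geq 1$.

If $i>j$, both conditions fail for $(\PP^1)^n$. If $2\leq i<j=n/2$, both
fail by (5.1). There remains the case $2\leq i<j<n/2$. Put
$$
e=i-2,\qquad N=n-1-2e,\qquad k=j-e.
$$
Then $3\leq k\leq N/2$, and in particular $N\geq 6$. Choose $r$ by Lemma
5.5 and form the orbifolds $X_m$ of Example 5.4. By (5.3), $\nu_j=0$.
Since $1<N/r<2$, the value $t=1$ shows that $\nu_i\geq 1$. By (5.2), both
conditions fail for $X_m$ when $m$ is large.

Finally, a symmetric sequence is unimodal exactly when it is nondecreasing
up to the middle, and integers $2\leq i<j\leq n/2$ exist exactly when
$n\geq 6$. \qed

\section{Some General Remarks}

If a projective $SL$-orbifold has a projective crepant resolution, its
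orbifold Betti numbers satisfy all the Lefschetz inequalities, by
\cite{Y}. Each of these inequalities is thus a potential obstruction to
the existence of such a resolution. Among the comparisons of even Betti
numbers, Theorem 4.1.3 shows that those starting in degree $0$ or $2$
never obstruct, and that every other one does in some example.

The most natural open question concerns the Hodge numbers off the
diagonal. Is $h^{p,1}_{orb}\leq h^{p+k,1+k}_{orb}$ for $p\geq 2$ and
$0\leq k\leq n-1-p$? A positive answer would give the analogous lower
bound by $b^3_{orb}$ for the odd Betti numbers. The sectors in a block are
finite covers of one stratum, and the comparison of their higher
cohomology involves all representations of the monodromy group $\Gamma$.
One would like to show that the permutation representation on the
conjugacy classes of age $1$ in $P^\circ$ embeds into the one on the
classes of age $k$. Corollary 3.2.2 compares only the dimensions of their
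invariant subspaces, and we do not know how to prove more.

It would also be interesting to realize Corollary 4.1.2 by an injective
linear map. Multiplication by a K\"ahler class cannot do this, since it
kills the sectors supported at points. Corollary 3.2.3 suggests using the
twisted classes of degree two. A natural candidate is the orbifold quantum
product, deformed in the directions of these classes.

\end{document}
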